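\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\diamondsuit$\par\medskip}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Namioka spaces, topological games and covering properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mykhaylyuk proved that $X$ is a Namioka space if it is
$\beta$-unfavorable in a Choquet type game played with sets on
which all compact subsets of $C_p(X)$ restrict to Valdivia
compacts. We prove this for a game that is harder for $\beta$, and
for a larger class of compacts. The class contains all continuous
images of Valdivia compacts, all descriptive compacts, and all
compacts $L$ for which $L^2\setminus\Delta$ is weakly
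$\delta\theta$-refinable. In particular, all these compacts are
co-Namioka. We construct a space to which our theorem applies while
neither Mykhaylyuk's theorem nor the $\sigma_{C(X)}$-game theorem of
Bareche and Bouziad does. The result holds for each compact subset
of $C_p(X)$ separately, and we show that in this form it does not
extend to all co-Namioka compacts.

\medskip\noindent{\it Key words:} Namioka space, co-Namioka compact,
descriptive compact, topological game.

\noindent{\it AMS Subject Classification:} 54C05, 54D20, 54D30, 54E52.
\end{abstract}

\section{Introduction}

A function $f:X\times Y\to\mathbb R$ has {\it the Namioka property}
if it is jointly continuous at all points of $A\times Y$ for some
dense $G_\delta$-set $A\subseteq X$. Namioka \cite{N} established
this property for separately continuous $f$ when $X$ is strongly
countably complete and $Y$ is compact. His theorem led to two
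notions. A Baire space $X$ is {\it a Namioka space} if all
separately continuous functions on $X\times Y$ have the Namioka
property for every compact $Y$. A compact $Y$ is {\it co-Namioka} if
the same holds for every Baire space $X$.

Since the work of Christensen \cite{C} and Saint-Raymond \cite{S},
the main sufficient conditions on $X$ have been expressed by games.
Let $\mathcal P$ be a nonempty system of subsets of $X$. In the
{\it $G_{\mathcal P}$-game} two players build nonempty open sets
$U_0\supseteq V_1\supseteq U_1\supseteq V_2\supseteq\cdots$. The sets
$U_n$ are chosen by $\beta$. The sets $V_n$ are chosen by $\alpha$,
who names a set $P_n\in\mathcal P$ together with $V_n$. The play is
won by $\beta$ if $\bigcap_nV_n$ misses the closure of
$\bigcup_nP_n$, and by $\alpha$ otherwise. We say that $X$ is
{\it $\beta$-unfavorable} in a game if $\beta$ has no winning
strategy in it. For $\mathcal P=\{X\}$ we get the Choquet game, in
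which the $\beta$-unfavorable spaces are exactly the Baire spaces
\cite{S}.

A space that is $\beta$-unfavorable in the $G_{\mathcal P}$-game is a
Namioka space if $\mathcal P$ consists of one-point sets \cite{S},
compact sets \cite{T}, $\mathcal K$-analytic sets \cite{D}, bounded
sets \cite{Ma} or $\mathcal K$-countably-determined sets \cite{R}.
Mykhaylyuk \cite{My} unified these results. For $Y\subseteq C_p(X)$
and $E\subseteq X$ write $Y|_E=\{y|_E:y\in Y\}\subseteq\mathbb R^E$.
He calls $X$ {\it $\beta$-$v$-unfavorable} if it is
$\beta$-unfavorable in the $G_{\mathcal P}$-game for some system
$\mathcal P$ such that

$(v_1)$ finite unions of members of $\mathcal P$ belong to
$\mathcal P$;

$(v_2)$ $Y|_E$ is a Valdivia compact whenever $E\in\mathcal P$ and
$Y\subseteq C_p(X)$ is compact.

\begin{theorem}[Mykhaylyuk]\label{old1}
Every $\beta$-$v$-unfavorable space is a Namioka space.
\end{theorem}

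Bareche and Bouziad \cite{BB} changed the winning rule instead. In
their game $\mathcal J_\Gamma$, where $\Gamma\subseteq\mathbb R^X$,
the sets $P_n=\{a_n\}$ are singletons, and $\alpha$ wins if
$h(\bigcap_nV_n)$ meets $\overline{\{h(a_n):n\in\mathbb N\}}$ for
every $h\in\Gamma$. Spaces that are $\beta$-unfavorable in this game
are called {\it $\sigma_\Gamma$-$\beta$-defavorable}.

\begin{theorem}[Bareche, Bouziad]\label{old2}
Every $\sigma_{C(X)}$-$\beta$-defavorable space is a Namioka space.
\end{theorem}

They also showed that a Tychonoff space is a Namioka space exactly
when it is $\sigma_\Gamma$-$\beta$-defavorable for each compact
$\Gamma\subseteq C_p(X)$ \cite[Proposition 4.3]{BB}. In that
description the winning rule changes with $\Gamma$.

In this paper we prove a common generalization of Theorems
\ref{old1} and \ref{old2} (Theorem \ref{main}). Valdivia compacts are
replaced in it by {\it $\delta\theta$-Valdivia compacts}, which are
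defined by a covering property of the square. All such compacts turn
out to be co-Namioka. This includes the descriptive compacts, for
which we know of no earlier proof. (Haydon \cite{H2} constructed a
locally uniformly convex norm on $C(L)$ for descriptive
Radon--Nikod\'ym compacts $L$ and left open the renorming problem for
general descriptive $L$. We do not treat renormings.)

The last section contains two examples. The first shows that the
generalization is proper. The second shows that the version of our
theorem for a single compact set of functions (Theorem \ref{local})
is false for the class of all co-Namioka compacts.

Compact spaces are assumed to be Hausdorff, and ``countable'' means
``at most countable''. No separation axiom is imposed on $X$.

\section{Covering properties and separately continuous functions}

For a compact $Y$ and a separately continuous
$f:X\times Y\to\mathbb R$ put
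$$d_f(x,x')=\sup_{y\in Y}|f(x,y)-f(x',y)|.$$
The following criterion is well known.

\begin{proposition}\label{crit}
Let $X$ be a Baire space. Then $f$ has the Namioka property if and
only if every nonempty open subset of $X$ contains nonempty open
sets of arbitrarily small $d_f$-diameter.
\end{proposition}

\begin{proof}
Since $Y$ is compact, $f$ is continuous at all points of
$\{x\}\times Y$ exactly when $x$ has neighborhoods of arbitrarily
small $d_f$-diameter. The set of such $x$ is $\bigcap_nG_n$, where
$G_n$ is the union of all open sets of diameter less than $1/n$. It
is dense if and only if every $G_n$ is dense.
\end{proof}

For a family $\mathcal U$ of sets, $\ord(k,\mathcal U)$ is the number
of its members containing $k$. We say that a countable collection
$(\mathcal U_m)$ of families {\it $\delta\theta$-covers} a set $A$ if
for every $k\in A$ there is $m$ with
$$0<\ord(k,\mathcal U_m)\le\aleph_0 .$$
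A space is {\it weakly $\delta\theta$-refinable} if each of its open
covers has an open refinement $\bigcup_m\mathcal U_m$ such that
$(\mathcal U_m)$ $\delta\theta$-covers the space. A space is
{\it countably compact} if every sequence in it has a cluster point.

Wicke and Worrell \cite{WW} proved that countably compact weakly
$\delta\theta$-refinable spaces are compact. Our main tool is a
version of their theorem with a parameter running through a Baire
space. We begin with a simple selection argument; compare
\cite[Lemma 3.3]{H2}.

\begin{proposition}\label{greedy}
Let $Q\ne\emptyset$ and $F_1,F_2,\dots$ be closed subsets of a
countably compact space $K$. For finite $s\subseteq\mathbb N$ put
$F_s=\bigcap_{i\in s}F_i$, where $F_\emptyset=K$. Then there is
$k\in Q$ with the following property: if $k\notin F_m$, then
$k\in F_s$ and $Q\cap F_s\cap F_m=\emptyset$ for some finite $s$.
\end{proposition}

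\begin{proof}
Put $Q_0=Q$. Let $Q_m=Q_{m-1}\cap F_m$ if this set is nonempty, and
$Q_m=Q_{m-1}$ otherwise. By countable compactness there is
$k\in\bigcap_mQ_m$. If $k\notin F_m$, then
$Q_{m-1}\cap F_m=\emptyset$, and $Q_{m-1}$ has the form $Q\cap F_s$.
\end{proof}

In the next proof, the countably many sets containing an already
chosen point are discarded one after another. This device comes from
Gruenhage's work on $W$-sets \cite{G}. Games of Gruenhage's type were
applied to the Namioka property by Bouziad \cite{Bo}.

\begin{theorem}\label{key}
Let $X$ be a nonempty Baire space, $K$ a countably compact space,
$g:X\times K\to\mathbb R$ a separately continuous function and
$b\in\mathbb R$. Let $(\mathcal U_m)_{m=1}^\infty$ be a sequence of
families of open subsets of $K$ which $\delta\theta$-covers the set
$$\{k\in K: g(x,k)\ge b\mbox{ for some }x\in X\}.$$
Then there are a nonempty open set $U\subseteq X$ and a finite family
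$\mathcal O\subseteq\bigcup_m\mathcal U_m$ such that $g\le b$ on
$U\times(K\setminus\bigcup\mathcal O)$.
\end{theorem}

\begin{proof}
Assume the contrary. Put $\mathcal U_0=\emptyset$ and, for $m\ge0$,
$$F_m=K\setminus\bigcup\mathcal U_m,\qquad
R_m=\{k\in K:\ord(k,\mathcal U_m)\le\aleph_0\}.$$
Thus $F_0=R_0=K$. Let $\mathcal W$ consist of the sets
$K\setminus\bigcup\mathcal O$ with
$\mathcal O\subseteq\bigcup_m\mathcal U_m$ finite. These sets are
closed, and $\mathcal W$ is stable under finite intersections. For
each $k\in K$ the family
$$\mathcal O(k)=\bigcup_{m:\;k\in R_m}\{O\in\mathcal U_m:k\in O\}$$
is countable. So we can fix a decreasing sequence of sets
$W^j(k)\in\mathcal W$, $j\in\mathbb N$, such that each member of
$\mathcal O(k)$ misses one of them.

Consider the triples $(s,m,r)$, where $s\subseteq\mathbb N$ is
finite, $m\ge0$ and $r\in\{b\}\cup\{b-1/j:j\in\mathbb N\}$. List them
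as $(s_n,m_n,r_n)_{n=1}^\infty$ so that each occurs infinitely often,
and put $H_n=F_{s_n}\cap R_{m_n}$.

We define a strategy for $\beta$ in the Choquet game on $X$. It also
produces a decreasing sequence of sets $W_n\in\mathcal W$ and, at
some steps, points $k_n$. Let $U_0=X$ and $W_0=K$. When $\alpha$ has
played $V_n$, there are two cases.

{\it Case 1.} There are a nonempty open $U\subseteq V_n$ and
$W\in\mathcal W$ such that $g\le r_n$ on $U\times(W\cap H_n)$. Put
$U_n=U$ and $W'_n=W\cap W_{n-1}$.

{\it Case 2.} There are no such sets. Then we can choose
$k_n\in W_{n-1}\cap H_n$ for which the open set
$U_n=\{x\in V_n:g(x,k_n)>r_n\}$ is nonempty. Put $W'_n=W_{n-1}$.

In both cases $\beta$ plays $U_n$, and $W_n$ is the intersection of
$W'_n$ with the sets $W^n(k_i)$ for all points $k_i$, $i\le n$, chosen
so far.

Since $X$ is a Baire space, in some play following this strategy
there is a point $x_0\in\bigcap_nU_n$. Fix this play and put
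$W_\infty=\bigcap_nW_n$. We claim:

\smallskip
$(*)$ {\it If Case 2 occurs at every step assigned to $(s,m,r)$, then
$g(x_0,k)\ge r$ for some $k\in W_\infty\cap F_s\cap F_m$.}
\smallskip

Indeed, let $k$ be a cluster point of the sequence of points $k_n$
chosen at these steps. Since $k_n\in W_{n-1}\cap F_s$ and
$g(x_0,k_n)>r$, we have $k\in W_\infty\cap F_s$ and $g(x_0,k)\ge r$.
Suppose that $k\in O\in\mathcal U_m$. Then $O$ contains one of these
points $k_n$. As $k_n\in R_m$, we get $O\in\mathcal O(k_n)$. Hence $O$
misses $W_\infty$, which is impossible. So $k\in F_m$, and $(*)$ is
proved.

By our assumption, Case 1 never occurs for $(\emptyset,0,b)$.
Therefore the closed set $Q=\{k\in W_\infty:g(x_0,k)\ge b\}$ is
nonempty by $(*)$. Choose $k\in Q$ by Proposition \ref{greedy}. The
covering hypothesis gives $m\ge1$ with $k\in R_m\setminus F_m$. So
there is a finite $s$ such that
$$k\in Q\cap F_s\cap R_m\qquad\mbox{and}\qquad
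Q\cap F_s\cap F_m=\emptyset .$$
The first relation shows that Case 1 never occurs for
$(s,m,b-1/j)$, since it would give $g(x_0,k)\le b-1/j$. By $(*)$, the
decreasing closed sets
$$\{k'\in W_\infty\cap F_s\cap F_m: g(x_0,k')\ge b-1/j\},\qquad
j\in\mathbb N,$$
are nonempty. They have a common point, and this contradicts the
second relation.
\end{proof}

\section{$\delta\theta$-Valdivia compacts and the Namioka property}

A space is {\it $\omega$-bounded} if each of its countable subsets
lies in a compact subset. Such a space is countably compact, and
$\omega$-boundedness passes to closed subspaces and to products.

Call a set $O\subseteq C^2$ {\it finitely colorable} if $C$ has a
finite partition into arbitrary sets $C_i$ with
$O\cap C_i^2=\emptyset$ for all $i$. Every subset of a rectangle
$A\times B$ with $A\cap B=\emptyset$ is finitely colorable. So is every
finite union of finitely colorable sets, by taking a common
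refinement of the partitions.

We call a compact $L$ {\it a $\delta\theta$-Valdivia compact} if there
are an $\omega$-bounded space $C$, a continuous map $\pi:C\to L$ with
dense image, and a sequence of families of open finitely colorable
subsets of $C^2$ which $\delta\theta$-covers
$$\{(c,c')\in C^2:\pi(c)\ne\pi(c')\}.$$
If $\pi$ can be chosen onto, we call $L$
{\it a $\delta\theta$-Corson compact}.

Recall that a compact is {\it Corson} ({\it Valdivia}) if it embeds in
some $\mathbb R^S$ so that all of its points (a dense set of its
points) have countable support. A family of sets is {\it isolated} if
each member has a neighborhood meeting no other member. A compact is
{\it descriptive} if it has a network which is a countable union of
isolated families.

\begin{proposition}\label{classes}
Every Valdivia compact is $\delta\theta$-Valdivia. A compact $L$ is
$\delta\theta$-Corson in each of the following cases:

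$(i)$ $L^2\setminus\Delta$ is weakly $\delta\theta$-refinable, where
$\Delta$ is the diagonal;

$(ii)$ $L$ is descriptive;

$(iii)$ there are countably many sets $\Gamma_m$ of real functions on
$L$, each function being continuous on the closure of every countable
set, such that for any distinct $l,l'\in L$ one of the sets
$\{h\in\Gamma_m:h(l)\ne h(l')\}$ is nonempty and countable.
\end{proposition}

\begin{proof}
In $(i)$ and $(ii)$ let $C=L$ and let $\pi$ be the identity. For $(i)$
it suffices to refine the cover of $L^2\setminus\Delta$ by open
rectangles with disjoint sides.

For $(ii)$ let $\bigcup_i\mathcal N_i$ be a network with each
$\mathcal N_i$ isolated. For every pair
$(N,N')\in\mathcal N_i\times\mathcal N_j$ of sets having disjoint
neighborhoods, choose disjoint open sets $A\supseteq N$ and
$B\supseteq N'$ which meet no other members of $\mathcal N_i$ and
$\mathcal N_j$, respectively. Let $\mathcal U_{ij}$ consist of these
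rectangles $A\times B$. Every point of $L^2\setminus\Delta$ lies in
$N\times N'$ for some such pair. It then lies in exactly one member of
$\mathcal U_{ij}$.

For $(iii)$ let $C$ be the set $L$ with the topology generated by the
original one and the functions from $\bigcup_m\Gamma_m$. The two
topologies agree on the closure in $L$ of each countable set, so $C$
is $\omega$-bounded. Let $\pi$ be the identity and let $\mathcal U_m$
consist of the sets
$$\{h<r\}\times\{h>r\},\qquad\{h>r\}\times\{h<r\}\qquad
(h\in\Gamma_m,\ r\in\mathbb Q).$$
These families $\delta\theta$-cover $C^2\setminus\Delta$.

For a Valdivia compact let $C$ be the dense set of points with
countable support. It is $\omega$-bounded, and we use the same
rectangles with $h$ running through the coordinate functions.
\end{proof}

Condition $(iii)$ holds for every Corson compact, with a single set of
coordinate functions. It also holds for $[0,\omega_1]$: take
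$\Gamma_1=\{\chi_{\{\omega_1\}}\}$ and
$\Gamma_2=\{\chi_{[0,\xi]}:\xi<\omega_1\}$, where $\chi_A$ is the
characteristic function of $A$.

\begin{proposition}\label{stable}
Both classes are closed under continuous images and countable
products. Closed subspaces of $\delta\theta$-Corson compacts are
$\delta\theta$-Corson.
\end{proposition}

\begin{proof}
For an image, compose $\pi$ with the given map. For a product
$\prod_jL_j$, take $C=\prod_jC_j$ and the product of the maps $\pi_j$,
and pull back all the given families by the projections
$C^2\to C_j^2$. For a closed set $L'\subseteq L=\pi(C)$, take
$C'=\pi^{-1}(L')$ and the traces of the given families on $(C')^2$.
\end{proof}

The next result takes the place of \cite[Theorem 3.1]{My}.

\begin{theorem}\label{quant}
Let $X$ be a nonempty Baire space, $\psi$ a continuous map of a
compact $Y$ onto a $\delta\theta$-Valdivia compact $L$, and $\eps>0$.
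Let $f:X\times Y\to\mathbb R$ be a separately continuous function
such that $|f(x,y)-f(x,y')|\le\eps$ whenever $\psi(y)=\psi(y')$. Then
some nonempty open subset of $X$ has $d_f$-diameter at most $5\eps$.
\end{theorem}

\begin{proof}
Take $C$, $\pi$ and the families $\mathcal U_m$ from the definition.
The set $D=\{(c,y):\pi(c)=\psi(y)\}$ is closed in $C\times Y$, so
$K=D^2$ is $\omega$-bounded. For $k=((c,y),(c',y'))\in K$ put
$$g(x,k)=|f(x,y)-f(x,y')|.$$
If $g(x,k)\ge\frac54\eps$, then $\pi(c)\ne\pi(c')$. Hence Theorem
\ref{key} applies with $b=\frac54\eps$ to the preimages of the
families $\mathcal U_m$ under the projection $K\to C^2$. Their members
are finitely colorable subsets of $D^2$. We obtain a nonempty open set
$U'\subseteq X$ and a partition of $D$ into nonempty sets
$D_1,\dots,D_q$ such that $g\le\frac54\eps$ on each $U'\times D_i^2$.

Let $Y_i$ be the closure of the projection of $D_i$ to $Y$, and fix
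$y_i\in Y_i$. By continuity in the second variable,
$|f(x,y)-f(x,y_i)|\le\frac54\eps$ for $x\in U'$ and $y\in Y_i$. The
compact set $\psi(Y_1\cup\dots\cup Y_q)$ contains $\pi(C)$, so it
equals $L$. Thus each $y\in Y$ lies in the same fiber of $\psi$ as a
point of some $Y_i$, and for this $i$
$$|f(x,y)-f(x,y_i)|\le\eps+\tfrac54\eps\qquad\mbox{for all }x\in U'.$$
Choose a nonempty open $U\subseteq U'$ on which each of the functions
$f(\cdot,y_i)$ has oscillation at most $\frac12\eps$. The
$d_f$-diameter of $U$ is at most
$2\cdot\frac94\eps+\frac12\eps=5\eps$.
\end{proof}

Taking the identity for $\psi$ and using Proposition \ref{crit}, we
get the following. For Valdivia compacts it is known \cite{DG,Bo}.

\begin{corollary}\label{coN}
Every $\delta\theta$-Valdivia compact is co-Namioka. In particular, a
compact $L$ is co-Namioka if it is descriptive or if
$L^2\setminus\Delta$ is weakly $\delta\theta$-refinable.
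\end{corollary}

\section{Namioka spaces and $\beta$-$\theta$-unfavorable spaces}

The {\it $G^*_{\mathcal P}$-game} has the same moves as the
$G_{\mathcal P}$-game, but a functional winning rule in the spirit of
\cite{BB}. The player $\beta$ wins if some continuous function
$h:X\to[0,1]$ equals $0$ on $\bigcup_nP_n$ and $1$ on $\bigcap_nV_n$.
In particular, $\beta$ wins if $\bigcap_nV_n=\emptyset$. So a space
that is $\beta$-unfavorable in this game is a Baire space.

We call $X$ {\it $\beta$-$\theta$-unfavorable} if it is
$\beta$-unfavorable in the $G^*_{\mathcal P}$-game for some system
$\mathcal P$ with the following property:

\smallskip
$(\theta)$ $Y|_E$ is a $\delta\theta$-Valdivia compact whenever $E$ is
a finite union of members of $\mathcal P$ and $Y\subseteq C_p(X)$ is
compact.

\begin{proposition}\label{compare}
$(i)$ If $Y|_E$ is $\delta\theta$-Corson for all $E\in\mathcal P$ and
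all compact $Y\subseteq C_p(X)$, then $\mathcal P$ has $(\theta)$.

$(ii)$ All $\beta$-$v$-unfavorable spaces and all
$\sigma_{C(X)}$-$\beta$-defavorable spaces are
$\beta$-$\theta$-unfavorable.
\end{proposition}

\begin{proof}
$(i)$ The compact $Y|_{E_1\cup\dots\cup E_n}$ embeds in
$\prod_iY|_{E_i}$, so Proposition \ref{stable} applies.

$(ii)$ Conditions $(v_1)$ and $(v_2)$ imply $(\theta)$ by Proposition
\ref{classes}. The system of singletons has $(\theta)$ by $(i)$. A
play won by $\beta$ in the $G^*_{\mathcal P}$-game is also won by
$\beta$ in the $G_{\mathcal P}$-game and, if the sets $P_n$ are
singletons, in $\mathcal J_{C(X)}$.
\end{proof}

We first prove the main result for a single compact set of functions.

\begin{theorem}\label{local}
Let $X$ be $\beta$-unfavorable in the $G^*_{\mathcal P}$-game. Let
$Y\subseteq C_p(X)$ be a compact such that $Y|_E$ is
$\delta\theta$-Valdivia for every finite union $E$ of members of
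$\mathcal P$. Then the evaluation $e:X\times Y\to\mathbb R$,
$e(x,y)=y(x)$, has the Namioka property.
\end{theorem}

\begin{proof}
Suppose it does not. Since $X$ is a Baire space, Proposition
\ref{crit} gives a nonempty open set $U_0$ and $\eps>0$ such that all
nonempty open subsets of $U_0$ have $d_e$-diameter greater than
$5\eps$. Let $\beta$ begin with $U_0$.

Suppose that $\alpha$ has played $(V_1,P_1),\dots,(V_n,P_n)$, and put
$E_n=P_1\cup\dots\cup P_n$. Consider the Baire space $V_n$ and the
restriction map $\psi:Y\to Y|_{E_n}$. The conclusion of Theorem
\ref{quant} fails for them. Hence there are $y_n,y'_n\in Y$ which
agree on $E_n$ and for which the open set
$$U_n=\{x\in V_n:|y_n(x)-y'_n(x)|>\eps\}$$
is nonempty. This set is the answer of $\beta$.

In a play following this strategy, let $(y,y')\in Y^2$ be a cluster
point of the sequence $(y_n,y'_n)$. Then $y=y'$ on $\bigcup_nP_n$ and
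$|y-y'|\ge\eps$ on $\bigcap_nU_n=\bigcap_nV_n$. The function
$h=\min\{1,|y-y'|/\eps\}$ shows that $\beta$ wins. So the strategy is
winning, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Every $\beta$-$\theta$-unfavorable space is a Namioka space.
\end{theorem}

\begin{proof}
Such a space $X$ is a Baire space. Let $Z$ be compact and
$f:X\times Z\to\mathbb R$ separately continuous. The map
$\varphi:Z\to C_p(X)$, $\varphi(z)=f(\cdot,z)$, is continuous, and
$f(x,z)=e(x,\varphi(z))$. It remains to apply Theorem \ref{local} to
$Y=\varphi(Z)$.
\end{proof}

Here is a consequence whose statement involves neither games nor
function spaces. It extends the theorem of Calbrix and Troallic
\cite{CT} that separable Baire spaces are Namioka spaces.

\begin{corollary}
Let a Baire space $X$ have subsets $D_1,D_2,\dots$ such that every
nonempty cozero set has a nonempty countable intersection with some
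$D_m$. Then $X$ is a Namioka space.
\end{corollary}

\begin{proof}
Every compact $Y\subseteq C_p(X)$ satisfies condition $(iii)$ of
Proposition \ref{classes}, with $\Gamma_m$ the set of evaluations at
points of $D_m$. Apply Theorem \ref{main} with $\mathcal P=\{X\}$.
\end{proof}

\section{Two examples}

Both examples use trees. Let $T$ be a set of sequences, indexed by
ordinals, which contains all initial segments of its members. Put
$$[t]=\{u\in T:u\supseteq t\},\qquad
L(T)=\{\chi_{[t]}:t\in T\}\cup\{0\}\subseteq\{0,1\}^T.$$
The set $L(T)$ is compact. Indeed, let $y$ lie in its closure and
$y(u)=1$. Then $y$ lies in the closure of
$\{\chi_{[u|\xi]}:\xi\le{\rm dom}\,u\}$. This set is closed, being a
continuous image of the ordinal segment $[0,{\rm dom}\,u]$.

The first example combines a ladder system space, as in Pol
\cite{P}, with a construction of Shakhmatov's type \cite{Sh}.

\begin{theorem}\label{ex1}
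There is a Tychonoff Baire space $X$ such that

$(i)$ every compact subset of $C_p(X)$ is $\delta\theta$-Corson;

$(ii)$ $\beta$ has a winning strategy in the $G^*_{\mathcal P}$-game
for every system $\mathcal P$ with $(v_2)$.

\noindent Thus $X$ is $\beta$-$\theta$-unfavorable, but it is neither
$\beta$-$v$-unfavorable nor $\sigma_{C(X)}$-$\beta$-defavorable.
\end{theorem}

\begin{proof}
{\it Step 1. The space $T$.} For each nonzero countable limit ordinal
$\delta$ fix a strictly increasing sequence $\eta_\delta$ converging
to $\delta$. Let $T$ consist of all finite sequences of countable
ordinals and of all $\eta\in\omega_1^\omega$ which differ from some
$\eta_\delta$ in finitely many places. Declare the infinite sequences
isolated, and give a finite sequence $t$ the basic neighborhoods
$$N(t,\gamma)=[t]\setminus\bigcup_{\xi<\gamma}[t^\frown\xi],\qquad
\gamma<\omega_1.$$
These sets and all sets $[t]$ are clopen. So $T$ is a zero-dimensional
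Hausdorff space of cardinality $\aleph_1$. Its isolated points are
dense, and its $G_\delta$-sets are open.

The space $T$ is Lindel\"of. Indeed, given a neighborhood
$N(t,\gamma_t)$ of each finite $t$, choose $\gamma<\omega_1$ with
$\gamma_t\le\gamma$ for all $t\in\gamma^{<\omega}$. The neighborhoods
of these countably many $t$ cover all sequences having a term
$\ge\gamma$. Only countably many points of $T$ remain. Since
$G_\delta$-sets in $T$ are open, the usual tube argument shows that the
product of $T$ with any Lindel\"of space is Lindel\"of.

The compact $L(T)\subseteq C_p(T)$ is not Valdivia. Suppose that
$j:L(T)\to\mathbb R^S$ is an embedding for which the points with
countable support are dense. The points $\chi_{[t]}$ with $t$ finite
are isolated, and every other point is the limit of a sequence of
them. Hence all points $j(y)$ have countable support. So the sets
$\{y:|j(y)(s)-j(0)(s)|>1/n\}$, where $s\in S$ and $n\in\mathbb N$, form
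a point-countable open cover of $L(T)\setminus\{0\}$. Each of them is
countable, because its closure is covered by finitely many of the
countable open sets $\{y:y(u)=1\}$. For each $\delta$ choose a member
$O_\delta$ of the cover containing $\chi_{[\eta_\delta]}$, and a finite
$t_\delta\subseteq\eta_\delta$ with $\chi_{[t_\delta]}\in O_\delta$. By
the pressing down lemma, $t_\delta$ is the same sequence $t$ for
uncountably many $\delta$. Uncountably many of the corresponding sets
$O_\delta$ are distinct, and all contain $\chi_{[t]}$. This is a
contradiction.

{\it Step 2. The space $X$.} Let $\kappa=2^{\aleph_1}$. List as
$(p_\xi)_{\xi<\kappa}$ all maps into $T$ whose domain is a subset of
$\kappa$ of size at most $\aleph_1$, repeating each one $\kappa$ times.
Define $x_\xi\in T^\kappa$ by
$$x_\xi(i)=\begin{cases}
p_\xi(i)&\mbox{if }i<\xi\mbox{ and }i\in{\rm dom}\,p_\xi,\\
p_i(\xi)&\mbox{if }\xi<i\mbox{ and }\xi\in{\rm dom}\,p_i,\\
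\emptyset&\mbox{otherwise,}
\end{cases}$$
and put $X=\{x_\xi:\xi<\kappa\}$. Since ${\rm cf}\,\kappa>\aleph_1$, all
the domains are bounded in $\kappa$. This gives two properties:

$(a)$ $X$ projects onto $T^J$ for every countable $J\subseteq\kappa$;

$(b)$ if $A\subseteq X$ and $|A|\le\aleph_1$, then every map $A\to T$
is the restriction of a coordinate projection ${\rm pr}_i$.

By $(a)$, $X$ is dense in $T^\kappa$. Also by $(a)$, $\alpha$ wins the
Choquet game on $X$ by playing sets defined by prescribing isolated
values at finitely many coordinates. So $X$ is a Baire space.

{\it Step 3. Proof of $(ii)$.} If $E\subseteq X$ is uncountable, then
${\rm pr}_i(E)=T$ for some $i$ by $(b)$. For the compact
$Y=\{y\circ{\rm pr}_i:y\in L(T)\}\subseteq C_p(X)$, the space $Y|_E$ is
then homeomorphic to $L(T)$. Hence a system with $(v_2)$ consists of
countable sets.

Countable subsets of $X$ are closed by $(b)$, and nonempty open sets
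are uncountable by $(a)$. So $\beta$ can always play a nonempty clopen
set $U_n\subseteq V_n\setminus P_n$. Put $A=\bigcup_nP_n$ and choose $i$
such that ${\rm pr}_i$ maps $A$ injectively to isolated points of $T$.
Countable subsets of $T$ are closed, so the clopen sets
$N_a=\{x\in X:x(i)=a(i)\}$, $a\in A$, form a discrete family. Choose
$n(a)$ with $a\in P_{n(a)}$. The set
$\bigcup_{a\in A}(N_a\setminus U_{n(a)})$ is clopen, contains $A$ and
misses $\bigcap_nU_n$. Thus $\beta$ wins.

{\it Step 4. Every $y\in C(X)$ depends on countably many coordinates.}
The argument is standard; compare \cite{NU}. If the claim fails, we
can choose recursively, for $\xi<\omega_1$, finite sets
$J_\xi\subseteq\kappa$, points $a_\xi,b_\xi\in X$, their basic
neighborhoods $A_\xi,B_\xi$ in $T^\kappa$ and numbers $\eps_\xi>0$ as
follows. The points $a_\xi,b_\xi$ agree on
$\bigcup_{\zeta<\xi}J_\zeta$. The sets $A_\xi,B_\xi$ restrict only
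coordinates from $J_\xi$. Finally, $|y(a)-y(b)|>\eps_\xi$ for
$a\in A_\xi\cap X$ and $b\in B_\xi\cap X$.

Passing to an uncountable set of indices, we may assume that
$\eps_\xi\ge\eps>0$, that the sets $J_\xi$ form a $\Delta$-system with
root $R$, and that $a_\xi|_R=b_\xi|_R$. Since $T^R$ is Lindel\"of, there
is $q\in T^R$ each neighborhood of which contains $a_\xi|_R$ for
uncountably many $\xi$. Take $x\in X$ with $x|_R=q$. The sets
$J_\xi\setminus R$ are disjoint, so every basic neighborhood of $x$ in
$T^\kappa$ meets both $A_\xi$ and $B_\xi$ for some $\xi$. As $X$ is
dense, this contradicts the continuity of $y$ at $x$.

If $y$ depends only on a countable set $J$, then $y(x)=y_J(x|_J)$ for
some $y_J:T^J\to\mathbb R$. By $(a)$ the projection $X\to T^J$ is open
and onto, so $y_J$ is continuous. Therefore $\tilde y(p)=y_J(p|_J)$ is
the unique continuous extension of $y$ to $T^\kappa$.

{\it Step 5. Proof of $(i)$.} Let $\sigma_n$ be the set of points of
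$T^\kappa$ with at most $n$ coordinates different from the empty
sequence. The set $\sigma=\bigcup_n\sigma_n$ is dense in $T^\kappa$. For
$n\ge1$, the complement in $\sigma_n$ of a basic neighborhood of the
only point of $\sigma_0$ is covered by finitely many subspaces of
$\sigma_n$ homeomorphic to $T\times\sigma_{n-1}$. By induction all
$\sigma_n$ are Lindel\"of, and so is $\sigma$.

Define the rank of $p\in\sigma$ as the pair $(a,b)$, where $a$ is the
number of infinite coordinates of $p$ and $b$ is the total length of
the finite ones. Order the ranks lexicographically. In the
neighborhood $\prod_i[p(i)]$ of $p$, all other points of $\sigma$ have
greater rank than $p$.

Let $Y\subseteq C_p(X)$ be compact. For $p\in\sigma$ put
$h_p(y)=\tilde y(p)$, and let $\Gamma_\rho$ consist of the functions
$h_p$ with $p$ of rank $\rho$. We check condition $(iii)$ of
Proposition \ref{classes}. If $A\subseteq Y$ is countable, then all
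members of $A$, and hence of $\overline A$, depend on one countable set
$J$. Choose $x\in X$ with $x|_J=p|_J$. Then $h_p(y)=y(x)$ on
$\overline A$, so $h_p$ is continuous there.

Now let $y,y'\in Y$ be distinct and put $z=\tilde y-\tilde y'$. Let
$\rho$ be the least rank of a point of $\sigma$ at which $z\ne0$.
Consider the set of points $p\in\sigma$ of rank $\rho$ with
$|z(p)|\ge1/n$. An accumulation point of this set in $\sigma$ would
have rank less than $\rho$, while $z$ would not vanish at it. So the set
is closed and discrete in $\sigma$, and therefore countable. Thus
$\{h\in\Gamma_\rho:h(y)\ne h(y')\}$ is nonempty and countable, which
proves $(i)$.

The last assertion follows from $(i)$ with $\mathcal P=\{X\}$, and from
$(ii)$ and the comparison of the games in Proposition \ref{compare}.
\end{proof}

In view of Corollary \ref{coN}, one may hope that in Theorem
\ref{local} it is enough for the compacts $Y|_E$ to be co-Namioka. To
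disprove this we need another supply of co-Namioka compacts.

\begin{proposition}\label{convex}
Let $L\subseteq\mathbb R^S$ be a uniformly bounded convex compact which
contains a cube $p+[-\rho,\rho]^S$ with $\rho>0$. Then $L$ is
co-Namioka.
\end{proposition}

\begin{proof}
For $h\in C(L)$ let $S_n(h)$ be the set of those $s\in S$ for which
$|h(l)-h(l')|>1/n$ for some $l,l'\in L$ differing only at $s$. The
function $h$ is a uniform limit of polynomials in the coordinates, so
$S_n(h)$ is finite. Put $S(h)=\bigcup_nS_n(h)$.

We show that $h(l)=h(l')$ whenever $l,l'\in L$ agree on $S(h)$. If both
points lie in a cube contained in $L$, this follows by changing
finitely many coordinates one at a time and passing to the limit. In
general, take $0<\lambda<1$ and put $l_\lambda=(1-\lambda)l+\lambda p$
and $l'_\lambda=(1-\lambda)l'+\lambda p$. By convexity, each point of
the segment $[l_\lambda,l'_\lambda]$ is the center of a cube of radius
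$\lambda\rho$ contained in $L$. Dividing the segment into finitely many
parts of uniform length at most $\lambda\rho$, we get
$h(l_\lambda)=h(l'_\lambda)$. Now let $\lambda\to0$.

Thus $h$ factors through a continuous function on the compact
$L|_{S(h)}$. By the Stone--Weierstrass theorem, $h$ is a uniform limit
of polynomials with rational coefficients in the coordinates from
$S(h)$.

Suppose that $X$ is a Baire space and that a separately continuous
$f:X\times L\to\mathbb R$ fails the Namioka property. Write
$f^x=f(x,\cdot)$. By Proposition \ref{crit} there are a nonempty open
$U_0$ and $\eps>0$ such that for every $h\in C(L)$ the relatively closed
set $M(h)=\{x\in U_0:\|f^x-h\|\le\eps\}$ is nowhere dense.

The sets $\{x:s\in S_n(f^x)\}$ are open, so the sets
$\{x:|S_n(f^x)|\le j\}$ are closed. Hence every nonempty open set has a
nonempty open subset on which $|S_n(f^x)|$ is bounded. Near a point of
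this subset at which $|S_n(f^x)|$ is largest, the set $S_n(f^x)$ is
constant.

Let $\beta$ start the Choquet game with $U_0$. At step $n$ he first
shrinks $V_n$ so that $S_n(f^x)$ has a constant value $S_n$. He lists the
rational polynomials in the coordinates from $S_n$ as
$(h_{nj})_{j=1}^\infty$. Then he obtains $U_n$ by removing the sets
$M(h_{ij})$ with $i,j\le n$. Since $X$ is a Baire space, in some such
play there is $x\in\bigcap_nU_n$. Then $S(f^x)$ is the increasing union
of the sets $S_n$, but $\|f^x-h_{ij}\|>\eps$ for all $i,j$. This
contradicts the approximation obtained above.
\end{proof}

\begin{theorem}\label{ex2}
There are a first countable Tychonoff space $X$ and an increasing
sequence $\mathcal P=\{E_n:n\in\mathbb N\}$ of its subsets such that

$(i)$ $\alpha$ has a winning strategy in the $G_{\mathcal P}$-game;

$(ii)$ every nonempty uniformly bounded compact $Y\subseteq C_p(X)$ lies
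in a compact $\hat Y\subseteq C_p(X)$ for which all $\hat Y|_{E_n}$ are
co-Namioka;

$(iii)$ for some such $Y$ the evaluation on $X\times Y$, and hence on
$X\times\hat Y$, fails the Namioka property.
\end{theorem}

\begin{proof}
We start from a tree used by Haydon \cite{H1}. Let $B$ be the set of all
injections $t$ of countable ordinals into $\mathbb N$ for which
$\mathbb N\setminus{\rm ran}\,t$ is infinite. The basic neighborhoods of
$t$ are
$$[t,A]=\{u\in[t]:A\cap{\rm ran}\,u=\emptyset\},\qquad
A\subseteq\mathbb N\setminus{\rm ran}\,t\mbox{ finite}.$$
They are closed. Indeed, let $u\notin[t,A]$. If $u$ is a proper initial
segment of $t$, then $[u,\{t({\rm dom}\,u)\}]$ misses $[t,A]$. Otherwise
$[u]$ misses it. So $B$ is a first countable zero-dimensional Hausdorff
space, and $L(B)\subseteq C_p(B)$.

Let $D$ be the set $B$ with the discrete topology. Put
$$X=B\times D^{\mathbb N},\qquad
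E_n=\{(t,\mu)\in X:\mu_i=t\mbox{ for all }i\ge n\}.$$
The sets $E_n$ increase and their union is dense. The map
$$r_n(t,\mu)=\bigl(\mu_n,(\mu_1,\dots,\mu_n,\mu_n,\mu_n,\dots)\bigr)$$
is a locally constant retraction of $X$ onto $E_n$.

$(i)$ Let $\alpha$ play $P_n=E_n$ and $V_n=[t_n,A_n]\times Z_n$. Here
$A_n\supseteq A_{n-1}$, $|A_n|\ge n$, and $Z_n$ is defined by fixing an
initial segment of length at least $n$. The range of $\bigcup_nt_n$
misses the infinite set $\bigcup_nA_n$, so $\bigcup_nt_n$ belongs to $B$
and to all $[t_n,A_n]$. Hence $\bigcap_nV_n\ne\emptyset$, and $\alpha$
wins.

$(ii)$ Let $Y'$ be the set of functions $x\mapsto\int_Yy(x)\,d\nu(y)$,
where $\nu$ runs through the Radon probability measures on $Y$. These
functions are continuous, by first countability and the dominated
convergence theorem. As an affine continuous image of the weak$^*$
compact set of measures, $Y'$ is a convex compact in $C_p(X)$, and it
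contains $Y$. The set
$$N=\Bigl\{\sum_{n=1}^\infty2^{-n}\,u_n\circ r_n:\
u_n\in[-1,1]^{E_n}\Bigr\}\subseteq C_p(X)$$
is an affine continuous image of a product of segments, and $0\in N$.
Put $\hat Y=Y'+N$. This is a uniformly bounded convex compact containing
$Y$. Its restriction $\hat Y|_{E_n}$ contains a translate of
$[-2^{-n},2^{-n}]^{E_n}$, so it is co-Namioka by Proposition
\ref{convex}.

$(iii)$ Let $Y$ consist of the functions $(t,\mu)\mapsto y(t)$, where
$y\in L(B)$. Every neighborhood of $(t,\mu)$ contains a point $(u,\mu)$
with $u$ a proper extension of $t$, and
$\chi_{[u]}(u)-\chi_{[u]}(t)=1$. So all nonempty open sets have
$d_e$-diameter $1$, and Proposition \ref{crit} applies.
\end{proof}

Since $\bigcup_nE_n$ is dense, $\hat Y$ is the inverse limit of the
compacts $\hat Y|_{E_n}$. This gives one more consequence.

\begin{corollary}
The limit of an inverse sequence of co-Namioka compacts with surjective
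bonding maps need not be co-Namioka.
\end{corollary}

Thus ``$\delta\theta$-Valdivia'' cannot be replaced by ``co-Namioka'' in
Theorem \ref{local}. We have not decided whether this replacement is
possible in Theorem \ref{main}. There the hypothesis concerns all
compact subsets of $C_p(X)$, so it would force every closed subset of
$Y|_E$ to be co-Namioka. The compacts of Theorem \ref{ex2} do not have
this property.

\end{document}
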